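\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Arh}{Arhangel'ski\u{\i}}
\newcommand{\FU}{Fr\'echet--Urysohn}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\restriction}
\newcommand{\cat}{{}^\frown}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

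\title[Topological groups and the $\alpha_i$ properties]{Topological groups need not distinguish the $\alpha_i$ properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in the Laver model, every topological group with \Arh{}'s property
$\alpha_4$ has the property $\alpha_1$. Thus, there is no ZFC example of a group,
\FU{} or not, distinguishing any two of $\alpha_1$, $\alpha_2$, $\alpha_3$, $\alpha_4$,
and the Ramsey property of Nogura and Shakhmatov.
On the other hand, if $\fp=\fc$, then neither of $\alpha_2$ and the Ramsey property implies
the other, even for countable precompact \FU{} groups.
It follows that both parts of a problem of Shakhmatov are undecidable.
These results also answer several questions of Tsaban and Zdomskyy.
\end{abstract}

\maketitle

\section{Introduction}

All topological groups are assumed to be Hausdorff, and $e$ denotes the neutral element.
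A countably infinite set \emph{converges} to a point $x$ if each neighborhood of $x$ contains
all but finitely many of its elements. Following \Arh{} \cite{Arhan72}, a space is
\emph{$\alpha_i$} if for all pairwise disjoint sets $S_0,S_1,\dots$ converging to a common
point $x$, there is a set $S$ converging to $x$ such that:
\begin{description}
\item[$\alpha_1$] $S_n\sm S$ is finite for all $n$.
\item[$\alpha_2$] $S_n\cap S$ is infinite for all $n$.
\item[$\alpha_3$] $S_n\cap S$ is infinite for infinitely many $n$.
\item[$\alpha_4$] $S_n\cap S$ is nonempty for infinitely many $n$.
\end{description}
Each of these properties implies the next one. Their study in groups began with Nyikos's theorem
that \FU{} groups are $\alpha_4$ \cite{Nyikos81}. Examples of Shakhmatov \cite{Shakh90}, in a Cohen
extension, and of Shibakov \cite{Shib99}, under the Continuum Hypothesis, show that none of the three
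implications is provably reversible for groups.

Nogura and Shakhmatov \cite{NoSh95} added to this list the \emph{Ramsey property}:
\begin{quote}
If $\lim_n\lim_m x^n_m=x$, then there is an infinite $I\sbst\N$ such that each neighborhood
of $x$ contains $\{x^n_m : n,m\in I,\ k<n<m\}$ for some $k$.
\end{quote}
For groups, it lies between $\alpha_1$ and $\alpha_3$ \cite{NoSh95}.
For the function spaces $C_p(X)$, Scheepers proved that $\alpha_2$, $\alpha_3$, and $\alpha_4$
coincide \cite{Sch98}, and Sakai proved that they are equivalent to the Ramsey property \cite{Sakai10}.
The general case was raised in the survey \cite{Shakh02}, and again in \cite[Problem 2.1]{TZ16}.

\begin{prob}[Shakhmatov \cite{Shakh02}]\label{prob}
Let $G$ be a (\FU{}) topological group.
\be
\item If $G$ is $\alpha_2$, must it be Ramsey?
\item If $G$ is Ramsey, must it be $\alpha_2$?
\ee
\end{prob}

Two earlier theorems give consistent positive answers to parts of this problem.
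Dow proved that in the Laver model all $\alpha_2$ spaces are $\alpha_1$ \cite{Dow90}.
For spaces this is optimal, since $\alpha_2$, $\alpha_3$, and $\alpha_4$ are distinct in ZFC
(see \cite{Shakh02}). Hru\v{s}\'ak and Ramos-Garc\'{\i}a found a model in which all countable \FU{}
groups are metrizable \cite{HRG14}, so that all \FU{} groups are $\alpha_1$.

We prove that, consistently, all of the above properties coincide for \emph{all} topological groups.
We also construct consistent counterexamples to both parts of Problem \ref{prob}. Every version of the
problem is therefore undecidable.

\section{The main theorem}

The \emph{Laver model} \cite{Laver} is the extension of a model of the Continuum Hypothesis by the
countable support iteration $\bbP$ of Laver forcing, of length $\omega_2$.
The groups in the following theorem need not be abelian or sequential.

\begin{thm}\label{main}
In the Laver model, every $\alpha_4$ topological group is $\alpha_1$.
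\end{thm}

It is convenient to allow repetitions in sequences. A sequence in a group is \emph{null} if it converges
to $e$. A \emph{sheaf} is an array $x=(x^n_m)_{n,m\in\N}$ whose rows $x^n=(x^n_m)_{m\in\N}$ are null.
It \emph{converges on} $Z\sbst\N\times\N$ if each neighborhood of $e$ contains $x^n_m$ for all but
finitely many $(n,m)\in Z$. A sheaf is \emph{reduced} if each element other than $e$ occurs in it
only finitely often. Every sheaf becomes reduced when finitely many suitable entries of each row are replaced
by $e$: List its values other than $e$, and clear row $n$ of the first $n$ of them.
A group is $\alpha_1$, $\alpha_2$, $\alpha_4$, or Ramsey if, and only if, each sheaf in it converges,
respectively, on:
\begin{itemize}
\item a set $\{(n,m) : m\ge f(n)\}$, where $f\in\NN$;
\item the graph of some $f\in\NN$;
\item the graph of some function with infinite domain;
\item a set $[I]^2=\{(n,m)\in I\times I : n<m\}$, where $I$ is infinite.
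\end{itemize}
(For $\alpha_1$, reduce the sheaf and recall that disjointness is immaterial in the definition.
For $\alpha_2$ and $\alpha_4$, shrink the rows not containing $e$ to disjoint infinite sets; to recover
$\alpha_2$, split each $S_n$ into infinitely many infinite pieces. For the Ramsey property, translate each row by
its limit. See \cite[Section 1]{TZ16}.)

The proof of Theorem \ref{main} bears some resemblance to the argument by which Repov\v{s}, Tsaban, and Zdomskyy refuted
$\alpha_2$ in a function space \cite[Section 2]{RTZ}. They attach a convergent sequence to each node of a tree,
and merge these sequences so that a single diagonal selection acts on all nodes.
The selection yields functions $\phi$ on the tree, and is defeated by a branch $b$ with
$b(n)>\phi(b\rest n)$ for all large $n$. Our nodes will carry approximations to a neighborhood of $e$,
and our branch will be a Laver real.
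In function spaces one merges by taking unions of sets or, as in \cite{Sch98}, sums of absolute values.
In a group we have only products, whose factors may cancel. The first two of our three steps overcome this
difficulty, in ZFC.

A \emph{prenorm} on a group $G$ is a function $u:G\to[0,1]$, not necessarily continuous, such that
$u(e)=0$, $u(g^{-1})=u(g)$, and $u(gh)\le u(g)+u(h)$ for all $g,h$.
By a theorem of Markov, for each neighborhood $O$ of $e$ there is a continuous prenorm which is equal to $1$
outside $O$ \cite[Section 3.3]{AT}.
Call a prenorm $u$ \emph{tame} if $\limsup_l u(y_l)\le 1/10$ for every null sequence $(y_l)$,
and \emph{wild} otherwise. The first step handles tame prenorms.

\begin{lem}\label{tame}
Let $G$ be an $\alpha_4$ group. For each $i\in\N$, let $(z^i_j)_{j\in\N}$ be a null sequence and
$u^i_j$, $j\in\N$, be tame prenorms with $u^i_j(z^i_j)\ge 9/10$.
Then there is a null sequence $(y_l)$ such that whenever $i\le l$, there is $j\ge l$ with
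$u^i_j(y_l)>1/4$.
\end{lem}
\begin{proof}
Fix $n$. Let $B(j)$ be the set of all products $w_0w_1\cdots w_n$, where
$w_i\in\{e\}\cup\{z^i_{j'} : j'\ge j\}$ for each $i\le n$.
Each neighborhood of $e$ contains $B(j)$ for all large $j$. Consequently, each tame prenorm is smaller than
$1/5$ on $B(j)$ for all large $j$.

Fix also $m$. Choose $n+m=j_0<j_1<\dots<j_{n+1}$ such that for each $i\le n$, the prenorm
$v_i=u^i_{j_i}$ is smaller than $1/5$ on $B(j_{i+1})$.
For every $a\in G$,
$$v_i(a)+v_i(az^i_{j_i})\ge v_i(z^i_{j_i})\ge 9/10.$$
We can therefore choose, successively, $w_i\in\{e,z^i_{j_i}\}$ with $v_i(w_0\cdots w_i)\ge 9/20$.
Set $y^n_m=w_0\cdots w_n$. As $w_{i+1}\cdots w_n\in B(j_{i+1})$,
$$v_i(y^n_m)\ge v_i(w_0\cdots w_i)-v_i(w_{i+1}\cdots w_n)>9/20-1/5=1/4$$
for each $i\le n$.

Since $y^n_m\in B(m)$, the sequence $(y^n_m)_{m\in\N}$ is null.
By $\alpha_4$, there are $n_0<n_1<\cdots$ and $m_0,m_1,\dots$ such that the elements $y_l=y^{n_l}_{m_l}$
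form a null sequence. As $n_l\ge l$, this sequence has the stated property.
\end{proof}

For wild prenorms, the later factors of a product cannot be neglected. In the second step we choose the
product at random, in the spirit of the random subproducts of computational group theory \cite{BCFLS}.

\begin{lem}\label{wild}
Let $G$ be an $\alpha_4$ group, and $W$ be a nonempty countable set of wild prenorms on $G$.
There is a Borel map $r\mapsto\sigma_r$ from $[0,1]$ to $[0,1]^W$ such that:
\be
\item For each $r$, there is a null sequence $(y_l)$ with $\lim_l u(y_l)=\sigma_r(u)$ for all $u\in W$; and
\item $\int_0^1\sigma_r(u)\,dr\ge 1/40$ for all $u\in W$.
\ee
\end{lem}
\begin{proof}
Fix a compatible metric on $[0,1]^W$. For $g\in G$, let $\hat g=(u(g))_{u\in W}$.
Let $K$ be the set of all points of the form $\lim_l\hat y_l$, where $(y_l)$ is null.
Then $K$ is compact. Indeed, assume that $\tau_n\in K$ and $\tau_n\to\tau$. There is a sheaf $(y^n_m)$ such that
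$\hat y^n_m$ is within $2^{-n}$ of $\tau_n$ for all $n,m$, and the null sequence provided by $\alpha_4$
witnesses that $\tau\in K$.

Let $u_1,\dots,u_d\in W$. For each $i$, take a null sequence $z_i$ such that $u_i(z_i(m))>1/10$ for all $m$.
For a word $w=w_1\dots w_n$ in the letters $1,\dots,d$, the termwise product $z_w=z_{w_1}\cdots z_{w_n}$ is null.
Let $\tau_w\in K$ be the limit of the points $\widehat{z_w(m)}$ along a fixed free ultrafilter on $\N$.
For all words $a,b$ and each letter $i$ we have $z_i=z_a^{-1}z_{aib}z_b^{-1}$, and thus
\begin{equation}\label{three}
1/10\le\tau_a(u_i)+\tau_{aib}(u_i)+\tau_b(u_i).
\end{equation}
Let $\mu_j$ be the distribution of $\tau_w$ for a uniformly random word $w$ of length $j$.

Set $n=1600d$, fix $i$, and write $E_j=\int\tau(u_i)\,d\mu_j(\tau)$.
Choose $j<n$ uniformly, and then words $a,b$ of lengths $j$ and $n-1-j$, uniformly and independently.
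If a word $w$ of length $n$ has $N(w)$ occurrences of $i$, then $aib=w$ with probability
$d^{-n}\cdot dN(w)/n$.
For a uniformly random $w$, the density $dN(w)/n$ has mean $1$ and variance $(d-1)/n$.
By the Cauchy--Schwarz inequality, the expectation of $\tau_{aib}(u_i)$ is at most
$E_n+\sqrt{d/n}=E_n+1/40$. Taking expectations in \eqref{three}, we obtain
$$\frac{3}{40}\le\frac2n\sum_{j<n}E_j+E_n.$$
Thus, with respect to the probability measure $\frac{2}{3n}\sum_{j<n}\mu_j+\frac13\mu_n$ on $K$, each of the
functions $\tau\mapsto\tau(u_i)$, $i=1,\dots,d$, has integral at least $1/40$.

The set of Borel probability measures on $K$ is weak$^*$ compact. Hence, one such measure $\mu$ satisfies
$\int\tau(u)\,d\mu(\tau)\ge 1/40$ for all $u\in W$. Take a Borel map from $[0,1]$ to $K$
carrying Lebesgue measure to $\mu$.
\end{proof}

The third step uses the following facts about $\bbP$.
For $q\in\bbP$ and a node $t$ of the Laver tree $q(0)$, let $q_t$ be the condition obtained by keeping in $q(0)$
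only the nodes comparable with $t$.
A family $\cA$ of subsets of a countable set $D$ is \emph{$\omega$-hitting} if for all infinite
$Z_0,Z_1,\ldots\sbst D$, some member of $\cA$ has infinite intersection with every $Z_i$.
Let $V$ satisfy the Continuum Hypothesis, and $V'$ be a $\bbP$-generic extension of $V$.

\begin{thm}\label{facts}\mbox{}
\be
\item \textup{(Laver \cite[Lemma 14]{Laver}; see \cite[Lemma 3.3]{MT10}.)}
Assume that $p\Vdash\dot a\in 2^\N$. There are $q\le p$ and finite sets $A_s\sbst 2^\N$, for the nodes $s\in q(0)$
extending the stem, such that for each such $s$ and each $n$,
$$q_t\Vdash(\exists a'\in A_s)\ a'\rest n=\dot a\rest n$$
for all but finitely many immediate successors $t$ of $s$ in $q(0)$.
\item \textup{(Dow \cite{Dow90}.)}
If, in $V$, $\cA$ is an $\omega$-hitting family of subsets of a countable set $D$, then each infinite $X\sbst D$ in $V'$
has infinite intersection with some member of $\cA$.\footnote{Dow shows that $\bbP$ preserves $\omega$-splitting families.
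The infinite subsets of the members of an $\omega$-hitting family form an $\omega$-splitting family; see
\cite[Section 3]{MT10}.}
\item \textup{(Judah--Shelah \cite{JS90}; see also \cite{BJ}.)}
In $V'$, the set $[0,1]\cap V$ has outer measure $1$.
\ee
\end{thm}

Item (1) was applied to sets of reals in \cite{MT10, RZ17}. We apply it to prenorms.

\begin{lem}\label{approx}
Let $G=\{g_i : i\in\N\}$ be a countable group, enumerated in $V$, and let $\nu\in V'$ be a prenorm on $G$.
There are, in $V$, a sequence $(U_k)_{k\in\N}$ of finite sets of prenorms and, in $V'$, numbers $k_0<k_1<\cdots$ and
prenorms $u_t\in U_{k_t}$, $t\in\N$, such that:
\be
\item $|u_t(g_i)-\nu(g_i)|<1/100$ whenever $i<k_{t+1}$; and
\item For each sequence $(F_k)_{k\in\N}\in V$ of finite subsets of $G$, and all but finitely many $t$,
$|u_t-\nu|<1/100$ on $F_{k_t}$.
\ee
\end{lem}
\begin{proof}
The prenorms form a compact subset of $[0,1]^G$. In $V$, fix a continuous map $\pi$ from $2^\N$ onto this set.
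By absoluteness, $\nu=\pi(a)$ for some $a\in V'$. Apply Theorem \ref{facts}(1) to a name $\dot a$ for $a$.
By density, we may assume that $q$ is in the generic filter.
Let $T$ be the set of nodes of $q(0)$ extending its stem.
For $s\in T$ and $s\cat j\in T$, let $h(s\cat j)$ be the largest $k\le j$ such that
$$q_{s\cat j}\Vdash(\exists u\in\pi[A_s])(\forall i<k)\ |u(g_i)-\pi(\dot a)(g_i)|<1/100.$$
Then $h\in V$. As $\pi$ is uniformly continuous, $h$ tends to infinity along the immediate successors of each $s\in T$.

The first Laver real $\ell$ is a branch through $q(0)$, and for each $\phi:T\to\N$ in $V$,
$\ell(n)>\phi(\ell\rest n)$ for all large $n$. Therefore, for each $\theta:T\to\N$ in $V$,
\begin{equation}\label{fast}
h(\ell\rest(n+1))>\theta(\ell\rest n)\quad\mbox{for all large }n.
\end{equation}
In $V$, fix an injection $\iota:T\to\N$, and let $T'$ consist of all $s\cat j\in T$ with $s\in T$ and
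$h(s\cat j)>\iota(s)$. The function $h$ is finite-to-one on $T'$, so that the sets
$$U_k=\bigcup\{\pi[A_s] : s\in T',\ h(s)=k\}$$
are finite. By \eqref{fast}, there is $n_0$ such that all nodes $s_t=\ell\rest(n_0+t)$ belong to $T'$, and the numbers
$k_t=h(s_t)$ increase strictly. Since $q_{s_{t+1}}$ is in the generic filter, some
$u_t\in\pi[A_{s_t}]\sbst U_{k_t}$ satisfies (1).

Given $(F_k)\in V$, take $\phi\in\NN\cap V$ with $F_k\sbst\{g_i : i<\phi(k)\}$ for all $k$.
By \eqref{fast}, $k_{t+1}>\phi(k_t)$ for all large $t$. Thus, (2) follows from (1).
\end{proof}

We now combine the three lemmas.

\begin{prop}\label{preserve}
In $V$, let $x$ be a reduced sheaf in a countably infinite $\alpha_4$ group $G$.
In $V'$, let $f\in\NN$ eventually dominate each member of $\NN\cap V$, and let $\nu$ be a prenorm on $G$ such that
$\lim_l\nu(y_l)=0$ for each null sequence $(y_l)\in V$.
Then there are only finitely many pairs $(n,m)$ with $m\ge f(n)$ and $\nu(x^n_m)=1$.
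\end{prop}
\begin{proof}
In $V$, enumerate $G=\{g_i : i\in\N\}$ bijectively, and define $i(n,m)$ by $x^n_m=g_{i(n,m)}$.
Take $U_k$, $k_t$, and $u_t$ as in Lemma \ref{approx}. The words \emph{null}, \emph{tame}, and \emph{wild}
are interpreted in $V$.

We first show that all but finitely many $u_t$ are tame. Assume that $u_t$ is wild for all $t$ in an infinite set $I$.
In $V$, apply Lemma \ref{wild} to the set $W$ of wild members of $\bigcup_kU_k$.
The integrals in that lemma are absolute, and by Fatou's Lemma in $V'$,
$$\int_0^1\limsup_{t\in I}\sigma_r(u_t)\,dr\ge 1/40.$$
The integrand thus exceeds $1/50$ on a Borel set of positive measure. By Theorem \ref{facts}(3), this set contains some $r\in V$.
In $V$, take a null sequence $(y_l)$ corresponding to $r$, and for each $k$ choose $l(k)\ge k$ such that
$u(y_{l(k)})>1/50$ for all $u\in U_k\cap W$ with $\sigma_r(u)>1/50$.
By Lemma \ref{approx}(2) for $F_k=\{y_{l(k)}\}$, we have that $\nu(y_{l(k_t)})>1/100$ for infinitely many $t$.
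This contradicts the assumption on $\nu$.

Now assume that the proposition fails. In $V$, define
$$D=\{(n,m,k,u) : k\le i(n,m),\ u\in U_k\mbox{ is tame, and }u(x^n_m)\ge 9/10\}.$$
Only finitely many elements of $D$ begin with a given pair $(n,m)$.
In $V'$, consider the quadruples $(n,m,k_t,u_t)$ such that
$$m\ge f(n),\qquad \nu(x^n_m)=1,\qquad k_t\le i(n,m)<k_{t+1}.$$
As $x$ is reduced, there are infinitely many of them, and each $t$ occurs in only finitely many.
As $\lim_m\nu(x^n_m)=0$, each $n$ also occurs in only finitely many.
By Lemma \ref{approx}(1) and the previous paragraph, all but finitely many of these quadruples are in $D$.
Let $X$ be the infinite set of those which are.

Work in $V$. For $\phi\in\NN$ and a null sequence $y$, set
$$A(\phi,y)=\{(n,m,k,u)\in D : m<\phi(n),\mbox{ or }u(y_l)>1/4\mbox{ for some }l\ge n\}.$$
These sets form an $\omega$-hitting family. To see this, let $Z_0,Z_1,\ldots\sbst D$ be infinite.
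Choose $\phi$ such that whenever $i\le n$ and $Z_i$ has an element with first coordinate $n$, it has such an element
with second coordinate below $\phi(n)$. This takes care of all $Z_i$ on which the first coordinate is unbounded.
Each remaining $Z_i$ contains elements $(n_i,m^i_j,k^i_j,u^i_j)$, $j\in\N$, with $m^i_0<m^i_1<\cdots$.
If there are such sets, apply Lemma \ref{tame} to the null sequences $(x^{n_i}_{m^i_j})_{j\in\N}$ and the prenorms
$u^i_j$, after reindexing, to get $y$. For each of these $i$ and each large enough $l\ge n_i$, there is $j\ge l$ with
$u^i_j(y_l)>1/4$. Hence, $A(\phi,y)\cap Z_i$ is infinite.

By Theorem \ref{facts}(2), there are $\phi,y\in V$ such that $X\cap A(\phi,y)$ is infinite.
Since $f$ eventually dominates $\phi$, only finitely many elements of $X$ have $m<\phi(n)$.
Thus, for infinitely many $(n,m,k_t,u_t)\in X$, there is $l\ge n$ with $u_t(y_l)>1/4$.
By tameness, the sets
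$$F_k=\{y_l : u(y_l)>1/4\mbox{ for some tame }u\in U_k\}$$
are finite, and their sequence is in $V$. Both $n$ and $t$ tend to infinity along $X$.
By Lemma \ref{approx}(2), $\nu(y_l)>1/4-1/100$ for arbitrarily large $l$, again contradicting the assumption on $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V_\alpha$, $\alpha\le\omega_2$, be the intermediate models of the iteration.
In $V_{\omega_2}$, let $x$ be a sheaf in an $\alpha_4$ group $G$. We may assume that $x$ is reduced and, passing to
the subgroup generated by its entries, that $G$ is countable. Finite groups being trivially $\alpha_1$, we take $\N$ as
the underlying set of $G$. Let $\cN$ be the filter of neighborhoods of $e$.

The forcing $\bbP$ is proper and $\aleph_2$-c.c., and the Continuum Hypothesis holds in $V_\alpha$ for $\alpha<\omega_2$.
The standard closure argument (see, e.g., the proof of \cite[Lemma 5.10]{BS87}) gives $\alpha<\omega_2$, of cofinality $\omega_1$,
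such that the group operation, $x$, and $\cN_\alpha=\cN\cap V_\alpha$ belong to $V_\alpha$, and:
\be
\item For each $O\in\cN_\alpha$, there is a symmetric $O'\in\cN_\alpha$ with $O'O'\sbst O$;
\item Each sequence in $V_\alpha$ which is not null in $G$ has infinitely many terms outside some member of $\cN_\alpha$; and
\item Each sheaf of $G$ which is in $V_\alpha$ converges on the graph of some function in $V_\alpha$ with infinite domain.
\ee
In $V_\alpha$, then, $\cN_\alpha$ defines a group topology whose null sequences are exactly the null sequences of $G$ lying
in $V_\alpha$, and this topology is $\alpha_4$. By \cite[Lemma 11]{Laver}, $V_{\omega_2}$ is a generic extension of $V_\alpha$
by the forcing $\bbP$ of $V_\alpha$.

Let $f\in V_{\omega_2}$ eventually dominate each member of $\NN\cap V_\alpha$. Given $O\in\cN$, take a continuous prenorm $\nu$
on $G$ which is equal to $1$ outside $O$. By Proposition \ref{preserve} with $V=V_\alpha$, all but finitely many
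pairs $(n,m)$ with $m\ge f(n)$ have $x^n_m\in O$.
\end{proof}

Together with the results quoted in the introduction, this gives the following.

\begin{cor}\label{collapse}
In the Laver model, $\alpha_1$, $\alpha_2$, $\alpha_3$, $\alpha_4$, and the Ramsey property are equivalent for topological groups,
and every \FU{} group has all of them.\hfill\qed
\end{cor}

Tsaban and Zdomskyy introduced further properties which, for groups, lie between $\alpha_1$ and $\alpha_4$.
They listed seven pairs of properties in this range, and asked whether groups distinguishing them exist, in ZFC or
consistently \cite[Problem 4.1]{TZ16}.

\begin{cor}
For none of these seven pairs can ZFC prove that such a group exists.\hfill\qed
\end{cor}

\section{Separating $\alpha_2$ from the Ramsey property}

We need two of the properties from \cite{TZ16}. A group is \emph{$\alpha_{2^-}$} if each sheaf converges on a set
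$\{(i,m_n) : i\le n\}$ with $m_0<m_1<\cdots$. It is \emph{$\alpha_{3^-}$} if each sheaf converges on a set
$\{(n,m)\in A\times B : n<m\}$ with $A,B$ infinite. For groups,
$$\alpha_{2^-}\Rightarrow\mbox{Ramsey}\Rightarrow\alpha_{3^-}\Rightarrow\alpha_3
\qquad\mbox{and}\qquad\alpha_{2^-}\Rightarrow\alpha_2.$$
The equality $\fp=\fc$ follows from Martin's Axiom, and thus from the Continuum Hypothesis.
Our reference for the cardinals $\fp\le\fb\le\fc$ is \cite{Blass}.

\begin{thm}\label{examples}
Suppose that $\fp=\fc$. There are countable precompact \FU{} Boolean groups $G_1$ and $G_2$ such that:
\be
\item $G_1$ is $\alpha_2$, but is not Ramsey, and not even $\alpha_{3^-}$; and
\item $G_2$ is Ramsey, but is not $\alpha_2$.
\ee
\end{thm}

Item (2) strengthens Shibakov's example of a \FU{} $\alpha_3$ group which is not $\alpha_2$ \cite{Shib99}.
As in \cite[Proposition 2.5]{RTZ}, we start with a countable set $Q$ and add one point for each potential amalgamation that must be destroyed.
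Here the points are characters. Precompact \FU{} topologies were studied through their characters in \cite{HRG12}.

Let $\bar G$ be the compact group $(\mathbb{Z}/2\mathbb{Z})^{\N\times\N}$, and $G$ be its subgroup of finitely supported elements.
We view both as vector spaces over $\mathbb{Z}/2\mathbb{Z}$. Let $b=(b^n_m)$ be the standard basis of $G$, and
$R_n=\{b^n_m : m\in\N\}$. A \emph{character} is a linear functional on $G$.
Let $Q$ be the countable set of continuous linear functionals on $\bar G$, identified with their restrictions to $G$.
For a set $Y\supseteq Q$ of characters, $G_Y$ is $G$ with the weakest topology making all members of $Y$ continuous.
This is a precompact group. A set $C\sbst G$ is \emph{$Y$-null} if each member of $Y$ vanishes at all but finitely many
elements of $C$.

For $C\sbst\bar G$, let $\gen{C}$ be the \emph{closed} subgroup of $\bar G$ generated by $C$.
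Then $g\notin\gen{C}$ if, and only if, some member of $Q$ vanishes on $C$ but not at $g$.
Say that $T\sbst G$ \emph{escapes} $C$ if $T\not\sbst\gen{C\cup F}$ for all finite $F\sbst G$.

\begin{lem}\label{char}
Let $\cC$ be a nonempty family of fewer than $\fp$ many $Q$-null sets, closed under finite unions.
If $T$ escapes each member of $\cC$, then there is a character which vanishes at all but finitely many elements of each member of $\cC$,
and takes the value $1$ at infinitely many elements of $T$.
\end{lem}
\begin{proof}
Consider the triples $(\psi,F,D)$, where $\psi\in Q$, $F\sbst G$ is finite, and $D$ is a cofinite subset of a member of $\cC$
such that $\psi$ vanishes on $D$. Let $(\psi',F',D')\le(\psi,F,D)$ if $F'\supseteq F$, $D'\supseteq D$, and
$\psi'\rest F=\psi\rest F$. Finitely many triples with the same $\psi$ have a common extension, so this order is $\sigma$-centered.

For $g\in G$, the triples with $g\in F$ are dense. For $C\in\cC$, the triples with $C\sm D$ finite are dense, since we can add
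$C\cap\ker\psi$ to $D$. Finally, for each $n$, the triples such that $\psi$ is $1$ at $n$ or more elements of $F\cap T$ are dense.
Indeed, given $(\psi,F,D)$, take $g\in T\sm\gen{D\cup F}$, and $\theta\in Q$ vanishing on $D\cup F$ but not at $g$.
Some $\psi'\in\{\psi,\psi+\theta\}$ has $\psi'(g)=1$, and $(\psi',F\cup\{g\},D)$ extends the given triple. Repeat this $n$ times.

By Bell's Theorem \cite{Bell}, Martin's Axiom for $\sigma$-centered orders holds for fewer than $\fp$ dense sets.
Take a filter meeting all of the above. The union of its functions $\psi\rest F$ is a character. It vanishes on each $D$
appearing in the filter, and is therefore as required.
\end{proof}

Both groups come from the same recursion. For an infinite $I\sbst\N$, let $I(0)<I(1)<\cdots$ enumerate $I$.
For $G_1$ we set $\Delta(I)=\{(n,I(n)) : n\in\N\}$, and for $G_2$ we set $\Delta(I)=[I]^2$.
In either case, write $x[I]=\{x^n_m : (n,m)\in\Delta(I)\}$.
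From now on, the letters $I$ and $J$ denote infinite subsets of $\N$.

\begin{prop}\label{recursion}
Suppose that $\fp=\fc$. Let $\cT$ be a family of subsets of $G$. Assume that for each $J$, certain sets are called
\emph{$J$-small}, in such a way that:
\be
\item Finite unions of the sets $R_n$, including $\emptyset$, are $\N$-small;
\item If $J'\as J$, then all $J$-small sets are $J'$-small;
\item Each member of $\cT$ escapes each $J$-small set; and
\item For each family $\cC$ of fewer than $\fc$ many $J$-small sets, each sheaf $x$ in $G_Q$, and each $I$, there are $I'\sbst I$
and $J'\sbst J$ such that $C\cup x[I']$ is $J'$-small for all $C\in\cC$.
\ee
Then there is $Y\supseteq Q$ such that $G_Y$ is \FU{}, $b$ is a sheaf in $G_Y$, each sheaf in $G_Y$ converges on some $\Delta(I)$,
and no member of $\cT$ is $Y$-null.
\end{prop}
\begin{proof}
List, in order type $\fc$, tasks of three kinds: all arrays in $G$, all subsets of $G\sm\{0\}$, and all members of $\cT$.
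We construct increasing sequences $(Y_\alpha)$ and $(\cC_\alpha)$, and a $\as$-decreasing sequence $(J_\alpha)$, for $\alpha<\fc$.
The sets $Y_\alpha$ and $\cC_\alpha$ have cardinality at most $|\alpha|+\aleph_0$. The family $\cC_\alpha$ is closed under finite unions,
and its members are $Y_\alpha$-null and $J_\alpha$-small. Begin with $Q$, the family in (1), and $\N$.
At limit stages take unions, and a pseudointersection of the sets $J_\beta$ chosen so far.
At stage $\alpha+1$ we treat task $\alpha$; data not mentioned remain unchanged.

Assume that the task is an array $x$ which is a sheaf in $G_{Y_\alpha}$. For each $\chi\in Y_\alpha$ there is $f_\chi\in\NN$ with
$\chi(x^n_m)=0$ for $m\ge f_\chi(n)$. As $|Y_\alpha|<\fb$, some $f$ eventually dominates all $f_\chi$.
Take $I$ such that $I(n)\ge f(n)$ for all $n$, and $m\ge f(n)$ for all $(n,m)\in[I]^2$.
Apply (4) to $\cC_\alpha$, $J_\alpha$, $x$, and $I$, to get $I'$ and $J_{\alpha+1}$.
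Then $x$ converges on $\Delta(I')$ in $G_{Y_\alpha}$. Set
$$\cC_{\alpha+1}=\cC_\alpha\cup\{C\cup x[I'] : C\in\cC_\alpha\}.$$

Assume that the task is of the second kind, and is a set $A$ with $0$ in its closure in $G_{Y_\alpha}$.
As $|Y_\alpha|<\fp$, there is a sequence $(a_m)$ of distinct elements of $A$ which is null in $G_{Y_\alpha}$.
Proceed as above with $x^n_m=a_m$. This puts an infinite subset of $A$ in $\cC_{\alpha+1}$.

If the task is of the third kind, add to $Y_\alpha$ the character which Lemma \ref{char} provides for $\cC_\alpha$ and this member of $\cT$.

Let $Y=\bigcup_\alpha Y_\alpha$. All members of $\bigcup_\alpha\cC_\alpha$, including the sets $R_n$, are $Y$-null,
and no member of $\cT$ is. The topology of $G_Y$ refines that of each $G_{Y_\alpha}$, so the tasks of the second kind make $G_Y$ \FU{}.
Similarly, each sheaf $x$ in $G_Y$ was treated at some stage. For the set $I'$ chosen there, $x[I']$ is $Y$-null, and $x$ takes each nonzero value
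only finitely often on $\Delta(I')$. Thus, $x$ converges on $\Delta(I')$ in $G_Y$.
\end{proof}

For the first group, counting dimensions suffices.

\begin{proof}[Proof of Theorem \ref{examples}(1)]
Let $P_m=\{(n,m) : n<m\}$. Call $C\sbst G$ \emph{small}, regardless of $J$, if there is $r$ such that each $P_m$ meets the supports of
at most $r$ elements of $C$. Finite sets, the sets $R_n$, and finite unions of small sets are small.
Let $\cT$ consist of the sets
$$T_{A,B}=\{b^n_m : n\in A,\ m\in B,\ n<m\},$$
for infinite $A,B\sbst\N$. Conditions (1) and (2) of Proposition \ref{recursion} hold.

For (3), let $C$ be small and $F$ be finite, and let $r$ witness that $C\cup F$ is small.
Take $m\in B$ with more than $r$ elements of $A$ below it. The coordinate functionals of the pairs $(n,m)\in P_m$ with $n\in A$ span a space
of dimension greater than $r$. Vanishing on $C\cup F$ imposes at most $r$ linear conditions on this space.
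Thus, some nonzero member of it vanishes on $C\cup F$, and $T_{A,B}\not\sbst\gen{C\cup F}$.

For (4), choose $m_0<m_1<\cdots$ in $I$ such that the support of $x^n_{m_n}$ misses each $P_m$ which meets the support of some
$x^i_{m_i}$, $i<n$. This is possible because only finitely many coordinates must be avoided, and $x^n$ is null in $G_Q$.
For $I'=\{m_n : n\in\N\}$, the set $x[I']$ is small.

The resulting group $G_1=G_Y$ is $\alpha_2$, and the sheaf $b$ shows that it is not $\alpha_{3^-}$.
\end{proof}

For the second group, recall that $\Delta(I)=[I]^2$. Let $L_J=\spn\bigcup_{n\in J}R_n\sbst G$, and call $C\sbst\bar G$
\emph{$J$-small} if
$$\gen{C}\cap L_{J\sm k}=\{0\}\quad\mbox{for some }k.$$
If $C$ is $J$-small, then so are all subsets of $\gen{C}$. So is $C\cup F$, for each finite $F\sbst\bar G$.
Indeed, $\gen{C}$ has finite index in $\gen{C\cup F}=\gen{C}+\spn F$. Thus $\gen{C\cup F}\cap L_{J\sm k}$ is finite, and becomes
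trivial when $k$ is increased.

\begin{lem}\label{thin}
Let $C$ be $J$-small, and let $I$ be given.
\be
\item For each sequence $(a_m)_{m\in I}$ in $\bar G$, there are $I'\sbst I$ and $J'\sbst J$ such that $C\cup\{a_m : m\in I'\}$ is $J'$-small.
\item For each sheaf $x$ in $G_Q$, there are $I'\sbst I$ and $J'\sbst J$ such that $C\cup x[I']$ is $J'$-small.
\item In \textup{(2)}, we may require that $C\cup x[I'']$ is $J'$-small for all $I''\as I'$.
\ee
\end{lem}
\begin{proof}
In (1), we may pass to a convergent subsequence, add its limit to $C$, and subtract this limit from all terms. We thus assume that $a_m\to 0$.

Let $H=\gen{C}$. Removing finitely many elements from $J$, assume that $H\cap L_J=\{0\}$.
Split $J$ into infinite sets $J^0,J^1$, and let $M_i=H+L_{J^i}$. Then $M_0\cap M_1=H$.
Fix a free ultrafilter $\cF$ on $I$. By \emph{most} $m$ we mean all $m$ in some member of $\cF$.

We will use the following procedure, for a fixed $i\in\{0,1\}$. Enumerate $L_{J^i}\sm\{0\}$ as $\{d_k : k\in\N\}$.
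At step $k$, we choose a finite list $E_k$ of elements of $\bar G$ such that:
\begin{itemize}
\item[(a)] $E_k$ is linearly independent modulo $M_i+\spn\bigcup_{j<k}E_j$; and
\item[(b)] The functionals $\theta_0,\dots,\theta_{k-1}$ vanish on $E_k$.
\end{itemize}
By (a), the closed group $H+\spn\bigcup_{j\le k}E_j$ meets $L_{J^i}$ trivially. We then pick $\theta_k\in Q$ vanishing on this group but not at $d_k$.
If all steps can be carried out, then $\theta_k$ vanishes on $\gen{C\cup\bigcup_jE_j}$ for each $k$, and so $C\cup\bigcup_jE_j$ is $J^i$-small.
Observe that the group in (a) is a finite union of cosets of $M_i$.

(1) Assume that for some $i$, no coset of $M_i$ contains $a_m$ for most $m$. Then at each step, $E_k=(a_m)$ satisfies (a) and (b) for most $m$,
and the procedure gives $I'$, with $J'=J^i$. Otherwise, the elements $a_m$ lie in a single coset of $M_0\cap M_1=H$ for all $m$ in some $I'\in\cF$.
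They then belong to $\gen{C\cup\{a_{\min I'}\}}$, and we can take $J'=J$.

(2) For a subgroup $M$ of $\bar G$, let $M^*$ be the vector space of all sequences in $\bar G$ most of whose terms lie in a single coset of $M$.
Then $M_0^*\cap M_1^*=H^*$.

Assume that for some $i$, no coset of $M_i^*$ contains the row $x^n$ for most $n$.
We choose $m_0<m_1<\cdots$ in $I$ such that the rows $x^{m_0},\dots,x^{m_k}$ are linearly independent modulo $M_i^*$,
and $E_k=(x^{m_j}_{m_k})_{j<k}$ satisfies (a) and (b). At step $k$, most choices of $m_k$ will do.
Indeed, the first requirement excludes only finitely many cosets of $M_i^*$ for $x^{m_k}$.
Each nonempty sum of distinct earlier rows is outside $M_i^*$, so most of its terms avoid any given finite union of cosets of $M_i$; this gives (a).
Finally, (b) holds for all large $m_k$, since the earlier rows are null.
Take $I'=\{m_k : k\in\N\}$ and $J'=J^i$.

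Otherwise, the rows $x^n$, for $n$ in some $B\in\cF$, lie in a single coset of $H^*$. Let $(c_m)$ be one of these rows.
For each $n\in B$ there are $a_n\in\bar G$ and $B_n\in\cF$ such that
$$x^n_m\in a_n+c_m+H\quad\mbox{for all }m\in B_n.$$
Choose $I_0\sbst B$ with $m\in B_n$ for all $(n,m)\in[I_0]^2$.
Two applications of (1) give $I'\sbst I_0$ and $J'\sbst J$ such that $C'=C\cup\{a_n,c_n : n\in I'\}$ is $J'$-small.
This suffices, as $x[I']\sbst\gen{C'}$.

(3) By (2), there are $I_0\sbst I$ and $J_0\sbst J$ such that $C_0=C\cup x[I_0]$ is $J_0$-small.
By (1), we can choose $I_{n+1}\sbst I_n$ and $J_{n+1}\sbst J_n$ such that
$$C_{n+1}=C_n\cup\{x^n_m : m\in I_{n+1}\}$$
is $J_{n+1}$-small. Let $I'\sbst I_0$ and $J'\sbst J_0$ be pseudointersections of the two sequences.
If $I''\sm r\sbst I'$, then $x[I'']\sm C_r$ is finite. Hence $C\cup x[I'']$ is $J_r$-small, and therefore $J'$-small.
\end{proof}

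\begin{proof}[Proof of Theorem \ref{examples}(2)]
Let $\cT$ consist of the sets $\{b^n_{f(n)} : n\in\N\}$, $f\in\NN$.
Conditions (1) and (2) of Proposition \ref{recursion} are immediate.
Condition (3) holds because each member of $\cT$ has a nonzero element in each $L_{J\sm k}$, and adding a finite set preserves $J$-smallness.

For (4), enumerate $\cC=\{C_\xi : \xi<\kappa\}$, where $\kappa<\fp$.
Using Lemma \ref{thin}(3), and taking pseudointersections at limit stages, construct $\as$-decreasing sequences of sets $I_\xi\sbst I$ and
$J_\xi\sbst J$ such that $C_\xi\cup x[I'']$ is $J_\xi$-small for all $I''\as I_\xi$.
Any pseudointersections $I'\sbst I$ and $J'\sbst J$ of these sequences satisfy (4).

The resulting group $G_2=G_Y$ is Ramsey, and the sheaf $b$ shows that it is not $\alpha_2$.
\end{proof}

Corollary \ref{collapse} and Theorem \ref{examples} settle Problem \ref{prob}.

\begin{cor}
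Each part of Problem \ref{prob} is undecidable in ZFC, both for arbitrary groups and for \FU{} groups.\hfill\qed
\end{cor}

The same holds for items (1), (3), (6), and (7) of \cite[Problem 4.1]{TZ16}.

\begin{cor}
For each of the following, the existence of a topological group satisfying it is undecidable in ZFC:
$\alpha_3$ but not $\alpha_{3^-}$; Ramsey but not $\alpha_{2^-}$; $\alpha_2$ but not $\alpha_{2^-}$;
$\alpha_{3^-}$ but not $\alpha_2$.\hfill\qed
\end{cor}

\section{Concluding remarks and open problems}

For the other three items of \cite[Problem 4.1]{TZ16}, we have shown only that there are no ZFC examples.
The first question below is one of these items.

\begin{prob}
Is there, consistently, a topological group which is:
\be
\item $\alpha_{3^-}$ but not Ramsey?
\item Both $\alpha_2$ and Ramsey, but not $\alpha_{2^-}$?
\ee
\end{prob}

The hypothesis of Theorem \ref{examples} cannot be weakened to $\fb=\fc$, the one used in \cite{RTZ},
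since that equality holds in the Laver model.

\begin{prob}
Do groups as in Theorem \ref{examples} exist when $\fb=\aleph_1$?
\end{prob}

In the Laver model, $\alpha_4$ groups are $\alpha_2$ because they are $\alpha_1$. We do not know whether the weaker
conclusion can hold without the stronger one.

\begin{prob}
Is it consistent that all $\alpha_4$ groups are $\alpha_2$, while some $\alpha_2$ group is not $\alpha_1$?
\end{prob}

\end{document}
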